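\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{definition}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Sep}{Sep}

\title{On the reducibility of Macdonald's difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when Macdonald's system of $q$-difference equations is irreducible over the field of rational functions. We do this for $GL_n$ and for the untwisted operators of every reduced irreducible root system, assuming only that $q$ is not a root of unity. For $GL_n$ we also find all composition factors, and we show that the rank of a Macdonald series is the number of linear extensions of a poset built from the geometric progressions in its spectral parameter.
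\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the joint eigenvalue problem for the operators of Macdonald and Ruijsenaars \cite{MacSF,Rui}. Fix $n\geq 2$ and $q,t\in\C^\times$, where $q$ is not a root of unity. Let $K=\C(x_1,\ldots,x_n)$, let $\tau_i$ be the shift $x_i\mapsto qx_i$, and let $\D=K[\tau_1^{\pm1},\ldots,\tau_n^{\pm1}]$ be the ring of difference operators. By a \emph{system} we mean a $\D$-module of finite dimension over $K$. This dimension is its \emph{rank}. The commuting operators
$$
D_r=t^{\binom r2}\sum_{|J|=r}\ \prod_{i\in J,\,j\notin J}\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in J}\tau_i,\qquad 1\leq r\leq n,
$$
and a point $s\in(\C^\times)^n$ define the \emph{Macdonald system}
$$
M(s)=M_t(s)=\D\Big/\sum_r\D\,\big(D_r-e_r(s)\big),
$$
where $e_r$ is the elementary symmetric polynomial. It has rank $n!$. For special parameters, some of its solutions satisfy much smaller systems. Macdonald polynomials are one example, and the Baker--Akhiezer functions of \cite{Cha,ES} are another. We find all parameters for which this happens, and the ranks of the systems that occur.

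\subsection{Irreducibility}

\begin{Theorem}\label{thmirr}
The system $M(s)$ is irreducible if and only if $ts_i/s_j\notin q^{\Z}$ for all $1\leq i,j\leq n$, including $i=j$.
\end{Theorem}

We do not assume that the $s_i$ are distinct modulo $q^\Z$, so the logarithmic cases are included. Theorem \ref{thmroot} gives the criterion for other root systems, where one further condition appears.

For $n=2$ the system is the equation of Heine's ${}_2\phi_1$, and the criterion is known, see \cite{Roq}. In the differential limit, the monodromy on the quotient by the Weyl group is a module over an affine Hecke algebra \cite{HO}, and one can use Kato's criterion \cite{Kato}. The closest results in the difference case concern the double affine Hecke algebra. Cherednik related $M(s)$ to its induced modules and studied their irreducibility \cite{CheInd}, see also \cite{StoKZ}. Vasserot classified their simple subquotients \cite{Vas}. These results control only those subsystems of $M(s)$ that are stable under permutations of the variables. To our knowledge, the criterion for $M(s)$ itself was not known for $n\geq 3$.

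The step that closes this gap is Theorem \ref{thmforget}: if $t\notin q^\Z$, then \emph{every} subsystem is stable under $S_n$. The hypothesis is needed, as the case $t=1$ shows.

\subsection{Composition factors}

Let $H(\zeta)$ be the affine Hecke algebra of $GL_n$ with parameter $\zeta$. For $z\in(\C^\times)^n$, let $I_\zeta(z)$ be its principal series module, of dimension $n!$. Let $e\in\{1,2,\ldots,\infty\}$ be the order of $t$ in $\C^\times/q^\Z$. Choose $\zeta\in\C^\times$ of multiplicative order $e$, and choose $z$ so that
\begin{equation}\label{match}
z_i=z_j\iff s_i/s_j\in q^\Z,\qquad z_i=\zeta z_j\iff s_i/s_j\in tq^\Z .
\end{equation}
To find $z$, send the cosets of $\langle t\rangle$ in $\C^\times/q^\Z$ that meet $s$ to distinct cosets of $\langle\zeta\rangle$ in $\C^\times$.

\begin{Theorem}\label{thmfactors}
If $e=1$, all composition factors of $M(s)$ have rank one. If $e>1$, the isomorphism classes of composition factors of $M(s)$ are in bijection with those of $I_\zeta(z)$. The bijection preserves multiplicities and takes ranks to dimensions.
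\end{Theorem}

For $e>1$ the factors are therefore indexed by multisegments, aperiodic ones if $e<\infty$. Their ranks and multiplicities can be computed from Kazhdan--Lusztig polynomials \cite{Ari,CG}. Note that $t=q^{1/2}$ leads to a Hecke algebra at $\zeta=-1$, although $t$ is not a root of unity.

\begin{Corollary}\label{corrankone}
The system $M(s)$ has a composition factor of rank one if and only if $t\in q^\Z$, or $s$ is a geometric progression of ratio $t$ up to reordering its entries and multiplying them by powers of $q$.
\end{Corollary}

The proof of Theorem \ref{thmfactors} uses a functor that retains finitely many weight spaces of a module over the double affine Hecke algebra. Functors of this kind are due to Varagnolo--Vasserot, Webster and Liu in degenerate settings \cite{VV,Web,Liu}. We construct the version that we need in section \ref{secweights}, and prove that it computes ranks.

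\subsection{Macdonald series}

Suppose that $s_i/s_j\notin q^\Z$ for $i\neq j$, and write $s_i=q^{\lambda_i}t^{n-i}$. The equations $D_r\varphi=e_r(s)\varphi$ then have a unique formal solution $\varphi(x;s)$ equal to $x^\lambda$ times a power series in $x_2/x_1,\ldots,x_n/x_{n-1}$ with constant term $1$ \cite{vMS,NS}. An explicit formula for it is given in \cite{NS}, and its connection coefficients are computed in \cite{StoConn}. The \emph{rank} of $\varphi(x;s)$ is the dimension over $K$ of the span of all its $q$-shifts.

Write $i\prec j$ if
\begin{equation}\label{poset}
i<j\qquad\text{and}\qquad s_i/s_j\in t\,q^{\Z_{\geq0}}\ \cup\ (q/t)\,q^{\Z_{\geq 0}} .
\end{equation}

\begin{Theorem}\label{thmseries}
Assume that $s_i/s_j\notin q^\Z$ for $i\neq j$, that $t\notin q^\Z$, and that $t$ is not a root of unity. Then the rank of $\varphi(x;s)$ is the number of arrangements of $1,\ldots,n$ in which $i$ comes before $j$ whenever $i\prec j$.
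\end{Theorem}

For a Macdonald polynomial we have $1\prec2\prec\cdots\prec n$, and the rank is one. Shorter progressions lower the rank by factorials.

\begin{Corollary}\label{corstrings}
Let $s$ be a shuffle of the progressions $(c_jt^{k_j-1},\ldots,c_jt,c_j)$, $1\leq j\leq l$, where $q,t,c_1,\ldots,c_l$ are multiplicatively independent. Then $\varphi(x;s)$ generates an irreducible system of rank $n!/(k_1!\cdots k_l!)$.
\end{Corollary}

Theorems \ref{thmirr} and \ref{thmfactors} are proved in section \ref{secproof}, and Theorem \ref{thmseries} in section \ref{secseries}. Outside of $GL_n$ we prove only the irreducibility criterion. We do not treat the twisted or the Koornwinder operators.

\section{Review of Hecke algebras}\label{secreview}

\subsection{Definitions}

Let $\sigma_i$ exchange $x_i$ and $x_{i+1}$. Define elements of $\D\rtimes S_n$ by
\begin{align*}
T_i&=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(\sigma_i-1), & \omega&=\sigma_{n-1}\cdots\sigma_1\tau_1,\\
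Y_i&=t^{i-1}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}, & \Phi&=x_nT_{n-1}^{-1}\cdots T_1^{-1}.
\end{align*}
The affine Hecke algebra $H=H(t)$ is generated by the $T_i$ and $\omega^{\pm1}$. The double affine Hecke algebra $\HH$ is generated by $H$ and $\C[x^{\pm1}]$.

Let $\Wt\cong S_n\ltimes\Z^n$ be the group of transformations of $(\C^\times)^n$ generated by the transpositions $r_i=(i,i+1)$ and by
$$
\rho(u_1,\ldots,u_n)=(u_2,\ldots,u_n,qu_1).
$$
We regard the $Y_i$ as coordinates on this torus, so $\Wt$ acts on $\C(Y)$. A word in the $r_i$ and $\rho^{\pm1}$ is \emph{reduced} if no word for the same element has fewer letters $r_i$. Replacing $r_i$ by $T_i$ and $\rho$ by $\Phi$ in a reduced word for $w$ gives an element $T_w\in\HH$.

We use the following results of Cherednik, see \cite{CheBook} and \cite[Chapters 3--5]{MacAHA}.

\begin{enumerate}
\item[(H1)] The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. The $Y_i$ commute, and for $f\in\C[Y^{\pm1}]$,
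$$
T_if-r_i(f)T_i=(t-1)\,Y_i\,\frac{f-r_i(f)}{Y_i-Y_{i+1}} .
$$
The $T_g$ with $g\in S_n$ form a basis of $H$ as a left and as a right $\C[Y^{\pm1}]$-module. Symmetric functions of $Y$ are central in $H$.
\item[(H2)] The multiplication maps $\C[x^{\pm1}]\otimes H\to\HH$ and $K\otimes H\to\D\rtimes S_n$ are bijective.
\item[(H3)] Let $f$ be a symmetric polynomial and $\Delta=\prod_{i<j}(tx_i-x_j)$. Then $e_r(Y)f=D_rf$ and $e_r(Y)\Delta f=\Delta D_r'f$, where $D'_r$ is $D_r$ with $t$ replaced by $qt$.
\item[(H4)] The $T_w$ with $w\in\Wt$ form a basis of $\HH$ as a right $\C[Y^{\pm1}]$-module. There is an embedding $\HH\subset\C(Y)\rtimes\Wt$ which is the identity on $\C[Y^{\pm1}]$ and for which
$$
\Phi=\rho,\qquad T_i=t+\frac{Y_i-tY_{i+1}}{Y_i-Y_{i+1}}(r_i-1).
$$
\end{enumerate}

These hold for all our values of $q$ and $t$. The identities have coefficients in $\Z[q^{\pm1},t^{\pm1}]$, and the linear independence statements follow from triangularity in the Bruhat order.

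\subsection{From modules to systems}

For a finite-dimensional $H$-module $N$, put
$$
\KK N=(\D\rtimes S_n)\otimes_HN=K\otimes_\C N .
$$
This is the affine quantum Knizhnik--Zamolodchikov system of $N$. The functor $\KK$ is exact and takes dimension to rank. For $f\in K$ and $v\in N$ we have $\omega(f\otimes v)=\omega(f)\otimes\omega v$ and
\begin{equation}\label{rmatrix}
\sigma_i(f\otimes v)=\sigma_i(f)\,\mathsf R_i(x_i/x_{i+1})\,v,\qquad \mathsf R_i(\xi)=1+\frac{\xi-1}{t\xi-1}(T_i-t).
\end{equation}

For an $\HH$-module $E$, write $E_K=K\otimes_{\C[x^{\pm1}]}E$. By (H2), this is an exact functor to $\D\rtimes S_n$-modules. For $u\in(\C^\times)^n$, put
$$
I(u)=I_t(u)=H\otimes_{\C[Y^{\pm1}]}\C_u,\qquad E(u)=\HH\otimes_HI(u).
$$
Thus $E(u)$ is free over $\C[x^{\pm1}]$ and $E(u)_K=\KK I(u)$.

Let $N^+(s)$ be the quotient of $H$ by the left ideal generated by all $T_i-t$ and all $e_r(Y)-e_r(s)$. Define $N^-(s)$ in the same way, with $T_i+1$ in place of $T_i-t$. As $\C[Y^{\pm1}]$-modules, both are $\C[Y^{\pm1}]/(e_r(Y)-e_r(s))_r$, so both have dimension $n!$.

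\begin{Lemma}\label{lemident}
As systems, $\KK N^+(s)\cong M_t(s)$ and $\KK N^-(s)\cong M_{qt}(s)$.
\end{Lemma}

\begin{proof}
The elements $T_i-t$ generate the same left ideal $\mathcal J\subset\D\rtimes S_n$ as the elements $\sigma_i-1$. The quotient by $\mathcal J$ is $\D$. Distinct shifts restrict to distinct homomorphisms from the ring of symmetric polynomials to $K$. By Dedekind's lemma, an element of $\D$ that kills all symmetric polynomials is zero. So (H3) gives $e_r(Y)\equiv D_r$ modulo $\mathcal J$, which proves the first claim.

For the second claim, conjugate by $\Delta$. The operator $\Delta^{-1}(T_i+1)\Delta$ is a nonzero element of $K+K\sigma_i$ that kills $1$, so it is a nonzero multiple of $\sigma_i-1$. By (H3), $\Delta^{-1}e_r(Y)\Delta\equiv D'_r$ modulo $\mathcal J$.
\end{proof}

\subsection{Periodicity}

\begin{Lemma}\label{lemsame}
The $H$-modules $N^+(s)$, $N^-(s)$ and $I(gs)$, $g\in S_n$, have the same composition factors. Moreover $E(\rho u)\cong E(u)$ for all $u$.
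\end{Lemma}

\begin{proof}
For generic $s$ the module $I(s)$ is simple \cite{Kato}. Each of the other modules has dimension $n!$ and contains a vector of weight $s$, so it is isomorphic to $I(s)$. The trace of $h\in H$ on each module is a regular function of $s$. Hence the traces agree for all $s$, and so do the composition factors.

The vector $\Phi\otimes1\in E(u)$ has weight $\rho u$, so it defines a map $E(\rho u)\to E(u)$. The inverse is defined by $\Phi^{-1}$.
\end{proof}

\begin{Corollary}\label{corperiod}
The systems $M_t(s)$, $M_{qt}(s)$ and $E(u)_K$, $u\in\Wt s$, have the same composition factors. If $t\in q^\Z$, these factors have rank one.
\end{Corollary}

\begin{proof}
The first statement follows from Lemmas \ref{lemident} and \ref{lemsame}. It reduces the second to $t=1$. In that case $D_r=e_r(\tau)$, so the shifts act on $M(s)$ through commuting constant matrices, which can be made triangular.
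\end{proof}

\section{Forgetting the symmetric group}\label{secforget}

In this section we assume that $t\notin q^\Z$. The argument rests on the equality $\mathsf R_i(1)=1$ in (\ref{rmatrix}).

\subsection{Admissible lattices}

Let $A\subset K$ be obtained from $\C[x^{\pm1}]$ by inverting $x_i-tq^mx_j$ for all $i\neq j$ and $m\in\Z$. This ring is Noetherian and stable under $S_n$ and the shifts. Since $t\notin q^\Z$, the element $x_i-x_{i+1}$ is not a unit of $A$, and $(\sigma_i-1)A\subset(x_i-x_{i+1})A$.

\begin{Definition}
Let $U$ be a $\D\rtimes S_n$-module of finite rank. A finitely generated $A$-submodule $\Lambda\subset U$ is an \emph{admissible lattice} if it spans $U$ over $K$, is stable under $S_n$ and all $\tau_j^{\pm1}$, and satisfies
$$
(\sigma_i-1)\Lambda\subset(x_i-x_{i+1})\Lambda,\qquad 1\leq i<n.
$$
We call $U$ admissible if it has such a lattice.
\end{Definition}

\begin{Lemma}\label{lemadm}
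Every $\D\rtimes S_n$-subquotient of $\KK N$ is admissible.
\end{Lemma}

\begin{proof}
The $\sigma_i$ and $\omega^{\pm1}$ generate a group containing all shifts. So (\ref{rmatrix}) shows that $A\otimes N$ is an admissible lattice in $\KK N$. If $\Lambda$ is admissible in $U$ and $U'$ is a submodule, then $\Lambda\cap U'$ is admissible in $U'$, and the image of $\Lambda$ is admissible in $U/U'$.
\end{proof}

\begin{Lemma}\label{lemideal}
A nonzero finitely generated $A$-submodule $J\subset K$ that is stable under all $\tau_j^{\pm1}$ equals $A$.
\end{Lemma}

\begin{proof}
Suppose first that $J\subset A$. Then $J\cap\C[x^{\pm1}]$ is nonzero and stable under the shifts. The shifts act on distinct monomials by distinct characters, so $J$ contains a monomial and $J=A$. In general, $\{f\in A\mid fJ\subset A\}$ is a nonzero stable ideal. It therefore contains $1$, and we are in the first case.
\end{proof}

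\subsection{Stability of subsystems}

\begin{Theorem}\label{thmforget}
Let $U$ and $U'$ be admissible.
\begin{enumerate}
\item Every $\D$-linear map $U\to U'$ commutes with $S_n$.
\item If $U$ is simple over $\D\rtimes S_n$, it is simple over $\D$.
\item Every $\D$-submodule of $U$ is stable under $S_n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose admissible lattices $\Lambda$ and $\Lambda'$. For a nonzero $\D$-linear map $\phi:U\to U'$, consider
$$
J_\phi=\{f\in K\mid f\phi(\Lambda)\subset\Lambda'\}.
$$
It is nonzero and stable under the shifts. If $v\in\Lambda$ and $\phi(v)\neq0$, then $f\mapsto f\phi(v)$ embeds $J_\phi$ in $\Lambda'$, so $J_\phi$ is finitely generated. By Lemma \ref{lemideal}, $J_\phi=A$. In particular,
\begin{equation}\label{nozero}
\phi(\Lambda)\subset\Lambda'\qquad\text{and}\qquad\phi(\Lambda)\not\subset(x_i-x_{i+1})\Lambda' .
\end{equation}
Now consider the $\D$-linear map
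$$
\sigma_i\phi\sigma_i-\phi=\big((\sigma_i-1)\phi-\phi(\sigma_i-1)\big)\sigma_i .
$$
By admissibility and the first half of (\ref{nozero}), it sends $\Lambda$ into $(x_i-x_{i+1})\Lambda'$. The second half of (\ref{nozero}) holds for every nonzero $\D$-linear map, so this map is zero. This proves part 1.

For part 2, the sum of the simple $\D$-submodules of $U$ is nonzero and stable under $S_n$. So $U$ is semisimple over $\D$. The projection onto a simple summand commutes with $S_n$ by part 1, so that summand is all of $U$.

For part 3, let $U_1\subset U$ be a nonzero $\D$-submodule, and let $S\subset U_1$ be a simple one. Subquotients of $U$ are admissible by the proof of Lemma \ref{lemadm}. By part 2, a composition series of $U$ over $\D\rtimes S_n$ is also one over $\D$. Hence $S$ is the image of a $\D$-linear map $L\to U$ with $L$ admissible, and $S$ is stable by part 1. Now apply induction on the rank to $U_1/S\subset U/S$.
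\end{proof}

\begin{Corollary}\label{corsimple}
Let $E=\HH\otimes_HN$ with $N$ finite-dimensional.
\begin{enumerate}
\item Every subsystem of $E_K$ equals $E'_K$ for an $\HH$-submodule $E'\subset E$.
\item If $L$ is a simple subquotient of $E$, the system $L_K$ is irreducible or zero. If it is nonzero, it determines $L$ among such subquotients.
\end{enumerate}
\end{Corollary}

\begin{proof}
A subsystem $U$ is stable under $S_n$, so $E'=U\cap E$ works in part 1.

Suppose that $L_K\neq0$. Then $L$ embeds in $L_K$. Every nonzero $\D\rtimes S_n$-submodule of $L_K$ meets $L$, and hence contains it. So $L_K$ is irreducible by Theorem \ref{thmforget}. An isomorphism of systems $L_K\cong L'_K$ is $\HH$-linear by the same theorem. Under it, the images of $L$ and $L'$ have nonzero intersection, so they are equal.
\end{proof}

\section{Weight spaces}\label{secweights}

We continue to assume that $t\notin q^\Z$. A \emph{weight module} is an $\HH$-module $E=\bigoplus_{u\in\Wt s}E_u$, where $E_u$ is the generalized eigenspace of $Y$ with eigenvalue $u$ and has finite dimension.

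\subsection{Morphisms between weights}\label{secmorph}

We recall the completion technique of \cite{Lus,DFO}. Let $R_u$ be the completion of $\C[Y^{\pm1}]$ at $u$, and let $F_u$ be its fraction field. By (H4),
$$
P_u:=\HH\otimes_{\C[Y^{\pm1}]}R_u\ \subset\ \bigoplus_{w\in\Wt}wF_u .
$$
For each $w$, the span of the $T_{w'}\otimes R_u$ with $w'\leq w$ in the Bruhat order is stable under left multiplication by $\C[Y^{\pm1}]$. Modulo the terms with $w'<w$, a function $f$ acts on it by $w^{-1}(f)\in R_u$, whose value at $u$ is $f(wu)$. Since $R_u$ is complete, it follows that
$$
P_u=\bigoplus_v\A(u,v),\qquad \A(u,v)=P_u\cap\bigoplus_{wu=v}wF_u,
$$
and that the left action of $\C[Y^{\pm1}]$ on $\A(u,v)$ extends to $R_v$. The product of twisted group elements gives a composition $\A(v,v')\times\A(u,v)\to\A(u,v')$.

An element $h\otimes f\in P_u$ acts on a weight space $E_u$ by $m\mapsto hfm$. Elements of $\A(u,v)$ map $E_u$ to $E_v$, compatibly with composition. Conversely, each component $E_u\to E_v$ of the action of $h\in\HH$ is given by the corresponding component of $h\otimes1$. Note also that $E(u)=P_u\otimes_{R_u}\C$.

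The \emph{elementary morphisms} out of $u$ are $\rho^{\pm1}$ and the components $\psi_i\in\A(u,r_iu)$ of the elements $T_i-t$. Explicitly,
\begin{equation}\label{psi}
\psi_i=\frac{Y_i-tY_{i+1}}{Y_i-Y_{i+1}}\cdot
\begin{cases}
r_i & u_i\neq u_{i+1},\\
r_i-1 & u_i=u_{i+1}.
\end{cases}
\end{equation}
For each $w\in\Wt$ choose any reduced word, and let $\psi_w\in\A(u,wu)$ be the corresponding product of elementary morphisms.

\begin{Lemma}\label{lembasis}
The $\psi_w$ with $wu=v$ form a basis of $\A(u,v)$ over $R_u$. In particular, $E(u)$ is a weight module, and $\dim E(u)_v$ is the order of the stabilizer of $u$ in $\Wt$.
\end{Lemma}

\begin{proof}
By induction on the word, $\psi_w\equiv T_w\otimes1$ modulo lower terms. Indeed, projecting to the weight $wu$ does not change the coefficient of $T_w$. So the $\psi_w$ form a basis of $P_u$. The stabilizer embeds in $S_n$ because $q$ is not a root of unity.
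\end{proof}

The same construction applies to $H(\zeta)\subset\C(Y)\rtimes S_n$, with $\zeta$ in place of $t$ and $S_n$ in place of $\Wt$. We denote the resulting spaces of morphisms by $\B$.

\subsection{Combinatorics of weights}\label{secparticles}

The classes of $s_1,\ldots,s_n$ in $\C^\times/q^\Z$ are called \emph{colors}. An \emph{ordering} is a rearrangement $\ba=(a_1,\ldots,a_n)$ of this list of colors. Fix a representative $\tilde a\in\C^\times$ of each color $a$.

Given $u\in\Wt s$, write its $i$-th entry as $\tilde aq^{\lambda_i}$. We picture this entry as a particle of color $a$ at height $p=n\lambda_i-i$. Weights are then the same as configurations of colored particles whose integer heights are distinct modulo $n$. The generators act as follows.

\begin{itemize}
\item The element $\rho$ raises every particle by one.
\item The element $r_i$ lowers the $i$-th particle by one and raises the $(i+1)$-st by one. The difference of their heights passes from $nm+1$ to $nm-1$, where $m=\lambda_i-\lambda_{i+1}$.
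\end{itemize}

Once the particles are labeled, the configurations up to translation are the alcoves of the arrangement of walls $p-p'=nm$. A reduced word is a minimal gallery. It crosses exactly the walls that separate its endpoints, once each.

A wall $p-p'=nm$ for particles of colors $a,a'$ is \emph{special} if
$$
q^m\tilde a/\tilde a'\in\{1,t,t^{-1}\}.
$$
There are finitely many special walls. By (\ref{psi}), the elementary morphism that crosses a nonspecial wall is invertible. So the dimensions of the weight spaces of a module are constant on each of the finitely many regions cut out by the special walls. In particular, weight modules have finite length. By Lemma \ref{lemsame}, all $E(u)$ with $u\in\Wt s$ have the same composition factors.

Choose an integer $C\geq0$ with $|m|\leq C$ for all special walls. A weight is \emph{spread} if any two of its heights differ by more than $nC$. For an ordering $\ba$, define a spread weight $u(\ba)$ by
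$$
u(\ba)_i=\tilde a_i\,q^{(C+1)(n-i)} .
$$
Any spread weight whose colors, read from top to bottom, are $\ba$ lies in the same region as $u(\ba)$.

\begin{Definition}
For a weight module $E$, let $V(E)=\bigoplus_\ba E_{u(\ba)}$.
\end{Definition}

\subsection{Comparison with the affine Hecke algebra}

By (\ref{match}), orderings correspond to the points of the orbit $S_nz$. So we may write $\B(\ba,\bb)$. We identify all the completed local rings with $R=\C[[y_1-1,\ldots,y_n-1]]$, as in the isomorphisms of \cite{BK}.

\begin{itemize}
\item At a point $z'\in S_nz$, put $y_j=Y_j/z'_j$.
\item At a weight $u\in\Wt s$, put $y_j=Y_i/u_i$, where the $i$-th entry of $u$ is its $j$-th highest particle.
\end{itemize}

Let $F$ be the fraction field of $R$. Let $g_j$ exchange $y_j$ and $y_{j+1}$, and put $\partial_j=(y_j-y_{j+1})^{-1}(g_j-1)$.

In these coordinates $\rho$ is the identity. So is $r_i$ when it crosses a wall with $m\neq0$. When $m=0$, it exchanges the $j$-th and $(j+1)$-st highest particles for some $j$, and it becomes $g_j$. Distinct elements of $\Wt$ taking $u$ to $v$ give distinct permutations. Hence $\A(u,v)$ and $\B(\ba,\bb)$ are both subspaces of $F\rtimes S_n$.

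\begin{Proposition}\label{propcompare}
For all orderings $\ba$ and $\bb$, we have $\A(u(\ba),u(\bb))=\B(\ba,\bb)$.
\end{Proposition}

\begin{proof}
Let $y,y'$ be the variables of the two particles moved by $r_i$. Up to a unit of $R$, formula (\ref{psi}) gives the following elementary morphisms $\psi_i$ of $\A$ and $\psi'_j$ of $\B$:
\begin{equation}\label{cases}
\psi_i=\begin{cases}
(y-y')\,r_i & u_{i+1}=tu_i,\\
\partial_j & u_{i+1}=u_i,\\
r_i&\text{otherwise},
\end{cases}
\qquad
\psi'_j=\begin{cases}
(y_j-y_{j+1})\,g_j & a_{j+1}=ta_j,\\
\partial_j & a_{j+1}=a_j,\\
g_j&\text{otherwise}.
\end{cases}
\end{equation}

For $g\in S_n$, let $w_g\in\Wt$ permute the particles of $u(\ba)$ among the same set of heights according to $g$. These are exactly the elements of $\Wt$ that take $u(\ba)$ to some $u(\bb)$.

Consider a minimal gallery for $w_g$ and a pair of particles. If $g$ preserves their order, the gallery crosses none of their walls with $|m|\leq C$. If $g$ reverses their order, it crosses each of these walls once, with the initially higher particle descending. In particular, the crossings with $m=0$ spell a reduced word for $g$. Multiplying the operators (\ref{cases}), we obtain
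\begin{equation}\label{leading}
\psi_{w_g}=(\text{unit})\cdot\prod(y-y')^{\epsilon}\cdot g+\sum_{g'<g}f_{g'}\,g',\qquad f_{g'}\in F.
\end{equation}
The product runs over the reversed pairs. If the initially higher particle has color $a$ and the other has color $a'$, then $\epsilon=1$ for $a'=ta$, $\epsilon=-1$ for $a'=a$, and $\epsilon=0$ otherwise. By (\ref{cases}), the basis element $\psi'_g$ of $\B$ also has the form (\ref{leading}), with the same product.

When $g=g_j$, the gallery has exactly one crossing with $m=0$. Every other step is multiplication by a unit, except for one factor $y_j-y_{j+1}$ that may occur if $a_{j+1}=ta_j$. Thus $\psi_{w_{g_j}}=\gamma\psi'_j\gamma'$ for units $\gamma,\gamma'\in R$. It follows that $\B(\ba,\bb)\subset\A(u(\ba),u(\bb))$ for all $\ba$ and $\bb$.

By (\ref{leading}) and Lemma \ref{lembasis}, the matrix of this inclusion is triangular with units on the diagonal.
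\end{proof}

\begin{Corollary}\label{corV}
$V$ is an exact functor from weight modules to $H(\zeta)$-modules. If $L$ is simple, then $V(L)$ is simple or zero, and if it is nonzero it determines $L$. If $\ba$ corresponds to $z$, then $V(E(u(\ba)))\cong I_\zeta(z)$.
\end{Corollary}

\begin{proof}
Let $h\in H(\zeta)$ act on $V(E)$ through its components in $\B$. By Proposition \ref{propcompare}, this defines a module, and the $H(\zeta)$-submodules of $V(E)$ are the subspaces stable under all $\A(u(\ba),u(\bb))$. So $V(\HH N)=N$ for every submodule $N\subset V(E)$. This gives the claim on simplicity.

Suppose that $V(L)\cong V(L')\neq0$ with $L,L'$ simple. Let $N\subset V(L\oplus L')$ be the graph of the isomorphism. Since $V(\HH N)=N$, the submodule $\HH N\subset L\oplus L'$ is different from $0$, $L$, $L'$ and $L\oplus L'$. Hence it is the graph of an isomorphism $L\cong L'$.

Finally, $V(E(u(\ba)))=\bigoplus_\bb\B(\ba,\bb)\otimes_R\C=I_\zeta(z)$.
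\end{proof}

\subsection{Comparison of ranks}

\begin{Proposition}\label{proprank}
If $L$ is a subquotient of $E(u)$, then $L_K$ has rank $\dim V(L)$.
\end{Proposition}

\begin{proof}
Both numbers are additive in exact sequences, and both equal $n!$ for $E(u)$. So it suffices to show that the rank $d$ of $L_K$ is at most $\dim V(L)$.

We have $x_n\omega=\Phi Y_1$ and $(x_n\omega)^r=x_n\cdots x_{n-r+1}\omega^r$ for $r\leq n$. Also $T_ix_iT_i=tx_{i+1}$, and $T_i$ commutes with $x_j$ for $j\neq i,i+1$. So a squarefree monomial of degree $r$ lies in $H(\Phi Y_1)^rH$. The algebra $H$ only permutes the entries of a weight. Hence a squarefree monomial maps $L_v$ into a sum of spaces $L_{v'}$, where $v'$ is obtained by permuting the entries of $v$ and multiplying some of them by $q$.

Choose generalized weight vectors $m_1,\ldots,m_d\in L$ that are independent over $\C[x^{\pm1}]$. For $B>0$, the vectors $x^\beta m_j$ with $\beta\in\{0,\ldots,B\}^n$ are independent over $\C$. Each $x^\beta$ is a product of $B$ squarefree monomials. So these vectors lie in the sum of the weight spaces with $-c\leq\lambda_i\leq B+c$ for all $i$, where $c$ does not depend on $B$.

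A weight is determined by $\lambda$ and by its colors read from top to bottom. For each $\ba$, the range above therefore contains at most $(B+2c+1)^n$ spread weights with colors $\ba$. Each of them contributes $\dim L_{u(\ba)}$. It contains $O(B^{n-1})$ other weights, each contributing at most $n!$. Thus
$$
d\,(B+1)^n\leq(B+2c+1)^n\dim V(L)+O(B^{n-1}),
$$
and we let $B\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thmirr} and \ref{thmfactors}}\label{secproof}

\subsection{Composition factors}

\begin{proof}[Proof of Theorem \ref{thmfactors}]
The case $e=1$ is contained in Corollary \ref{corperiod}. Let $e>1$, and let $\ba$ correspond to $z$. By the same corollary, we may replace $M(s)$ by $E(u(\ba))_K$.

Apply the exact functors $L\mapsto L_K$ and $V$ to a composition series of $E(u(\ba))$. By Proposition \ref{proprank}, they kill the same factors. By Corollaries \ref{corsimple} and \ref{corV}, each takes the remaining factors to simple objects, and takes nonisomorphic factors to nonisomorphic objects. The bijection is $L_K\leftrightarrow V(L)$.
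\end{proof}

\begin{proof}[Proof of Corollary \ref{corrankone}]
Let $e>1$. On a one-dimensional $H(\zeta)$-module, the $T_i$ all act by $\zeta$ or all act by $-1$. Its weight is then a geometric progression of ratio $\zeta^{-1}$ or $\zeta$, and all such progressions occur. By Lemma \ref{lemsame}, such a module is a factor of $I_\zeta(z)$ exactly when its weight lies in $S_nz$. Now use (\ref{match}).
\end{proof}

\subsection{Irreducibility}

Recall the following fact \cite{Dem}. Let a finite real reflection group $G$ act on a ring $R$ of power series. Then $R$ and the divided differences of the simple reflections generate $\operatorname{End}_{R^G}(R)$, which is a matrix algebra of size $|G|$. In particular, a nonzero module over this algebra has dimension at least $|G|$.

\begin{proof}[Proof of Theorem \ref{thmirr}]
If $t\in q^\Z$, then $M(s)$ is reducible by Corollary \ref{corperiod}. Suppose that $ts_i/s_j\in q^\Z$ with $i\neq j$. Then some $u\in\Wt s$ has $u_1=tu_2$. The subalgebra generated by $T_1$ and the $Y_k^{\pm1}$ has a one-dimensional module with $T_1=t$ and $Y=u$. Inducing it to $H$ gives a quotient $N'(u)$ of $I(u)$ of dimension $n!/2$. So $E(u)_K$ is reducible, and hence so is $M(s)$.

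Now suppose that $ts_i/s_j\notin q^\Z$ for all $i$ and $j$. By (\ref{cases}), each elementary morphism is invertible or fixes the weight. So any two weights are joined by an invertible morphism. Choose $u\in\Wt s$ in which the entries of each color are equal and consecutive. Its stabilizer $G$ is a Young subgroup, and $\A(u,u)$ contains the divided differences of $G$.

Let $E'\subset E(u)$ be a nonzero submodule. Then $E'_u\neq0$, so $\dim E'_u\geq|G|=\dim E(u)_u$. Hence $E'$ contains the generator, and $E(u)$ is simple. By Corollaries \ref{corsimple} and \ref{corperiod}, $M(s)$ is irreducible.
\end{proof}

\section{Proof of Theorem \ref{thmseries}}\label{secseries}

We work under the hypotheses of Theorem \ref{thmseries}. The colors are distinct, and we take $s_1,\ldots,s_n$ as their representatives. Every weight space of $E(u)$ has dimension one. A pair of colors is \emph{resonant} if it has a special wall. Two orderings are \emph{equivalent} if they agree on the relative order of every resonant pair.

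\subsection{Submodules}

Fix $u\in\Wt s$. For a weight $v$, let $\Sep(v)$ be the set of special walls that separate $v$ from $u$.

\begin{Lemma}\label{lemsep}
The submodule of $E(u)$ generated by $E(u)_v$ is the sum of the $E(u)_{v'}$ with $\Sep(v')\supset\Sep(v)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lembasis}, an elementary morphism that crosses a wall away from $u$ acts on $E(u)$ by a nonzero map. Following it by the opposite crossing gives multiplication by an element of $R$. By (\ref{cases}), this element is a unit exactly when the wall is not special. So a crossing toward $u$ acts by zero exactly when the wall is special.

The weights of the submodule are thus those that can be reached from $v$ without crossing a special wall toward $u$. Such a weight $v'$ satisfies $\Sep(v')\supset\Sep(v)$. Conversely, if this inclusion holds, a minimal gallery from $v$ to $v'$ makes no such crossing.
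\end{proof}

It follows that the composition factors $L$ of $E(u)$ correspond to the regions cut out by the special walls. If $V(L)\neq0$, then
$$
\operatorname{Ord}(L)=\{\ba\mid L_{u(\ba)}\neq0\}
$$
is one equivalence class of orderings.

\begin{Lemma}\label{lemcirc}
Let $s^\circ$ be a rearrangement of $s$ such that $s^\circ_j\neq ts^\circ_i$ for $i<j$. Then $M(s)\cong E(s^\circ)_K$.
\end{Lemma}

Such a rearrangement exists because $t$ is not a root of unity.

\begin{proof}
The module $N^+(s)$ is the space of functions on the orbit $S_ns$, with $T_i$ acting by the formula in (H4). By (\ref{psi}), the map from its weight $v$ to its weight $r_iv$ vanishes only if $v_{i+1}=tv_i$. This never happens along a reduced word that starts at $s^\circ$. So the vector of weight $s^\circ$ generates $N^+(s)$, and $N^+(s)\cong I(s^\circ)$ by dimension. Now apply Lemma \ref{lemident}.
\end{proof}

\subsection{Exponents}

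Let $\FF\supset K$ be the fraction field of $\C[[x_2/x_1,\ldots,x_n/x_{n-1}]][x_1]$. For $v\in(\C^\times)^n$, let $\FF\mathbf e_v$ be the difference module with $\tau_i\mathbf e_v=t^{i-n}v_i\mathbf e_v$. By comparing lexicographically leading terms, we see that the shift-invariant elements of $\FF$ are constant. We also see that $\FF\mathbf e_v\cong\FF\mathbf e_{v'}$ exactly when $v_i/v'_i\in q^\Z$ for all $i$.

\begin{Lemma}[cf.\ \cite{vMS}]\label{lemformal}
Let $N$ be an $H$-module with a basis of weight vectors, whose weights $v$ are pairwise distinct modulo $(q^\Z)^n$. Then $\FF\otimes_K\KK N\cong\bigoplus_v\FF\mathbf e_v$.
\end{Lemma}

\begin{proof}
We have $\tau_i=\sigma_i\cdots\sigma_{n-1}\omega\sigma_1\cdots\sigma_{i-1}$. By (\ref{rmatrix}), the matrix of $\tau_i$ is
$$
\mathsf R_i(x_i/x_{i+1})\cdots\mathsf R_{n-1}(x_i/x_n)\ \omega\ \mathsf R_1(qx_i/x_1)\cdots\mathsf R_{i-1}(qx_i/x_{i-1}).
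$$
Since $\mathsf R_j(\infty)=t^{-1}T_j$ and $\mathsf R_j(0)=tT_j^{-1}$, this is a power series in the $x_{j+1}/x_j$ with constant term $t^{i-n}Y_i$.

We remove the other terms degree by degree. Let $x^\beta\neq1$ be a monomial of the lowest remaining degree. Its terms in the matrices of the shifts define a $1$-cocycle of $\Z^n$ with values in $x^\beta\operatorname{End}(N)$. This module is a sum of characters $q^\beta v/v'$, and all of them are nontrivial. So the cocycle is a coboundary, and a change of basis removes it.
\end{proof}

The lemma applies to $N^+(s)$ and to $I(u)$. So if $U$ is a subquotient of $M(s)$ or of $E(u)_K$, then $\FF\otimes_KU$ is a sum of pairwise nonisomorphic modules $\FF\mathbf e_v$. Let $\operatorname{Exp}(U)$ be the set of orderings given by the classes of these $v$. Its size is the rank of $U$.

\begin{Lemma}\label{lemexp}
If $L$ is a composition factor of $E(s^\circ)$, then $\operatorname{Exp}(L_K)=\operatorname{Ord}(L)$.
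\end{Lemma}

\begin{proof}
The two sets have the same size by Proposition \ref{proprank}, and we may assume they are nonempty. As $L$ varies, each of the two families partitions the set of orderings.

Let $(ta,a)$ be a resonant pair, and let $Z$ be the set of orderings in which $ta$ comes before $a$. Choose $u\in\Wt s$ such that $u_2$ has color $a$ and $u_1=tu_2$. Let $N'(u)$ be the module from the proof of Theorem \ref{thmirr}, and let $E'=\HH\otimes_HN'(u)$.

The weights of $N'(u)$ are the rearrangements of $u$ in which $u_1$ comes before $u_2$. So $\operatorname{Exp}(E'_K)=Z$ by Lemma \ref{lemformal}. On the other hand, $E'$ is the quotient of $E(u)$ by the submodule generated by $(T_1-t)\otimes1$, and this vector has weight $r_1u$. By Lemma \ref{lemsep}, the weights of $E'$ are those on the same side as $u$ of the wall between $u$ and $r_1u$. So $\operatorname{Ord}(E')=Z$ as well.

Thus $\operatorname{Exp}(L_K)$ and $\operatorname{Ord}(L)$ are both contained in $Z$ if $L$ is a factor of $E'$, and both disjoint from $Z$ otherwise. This holds for every resonant pair, so $\operatorname{Exp}(L_K)$ is contained in the equivalence class $\operatorname{Ord}(L)$.
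\end{proof}

\subsection{The rank of the series}

\begin{proof}[Proof of Theorem \ref{thmseries}]
The series $\varphi(x;s)$ defines a nonzero $\D$-linear map $M(s)\to\FF\mathbf e_s$, and its rank is the rank of the image. Let $\ba$ be the ordering given by $s$. By Lemma \ref{lemformal}, the extension of this map to $\FF\otimes_K M(s)$ is a multiple of the projection onto one summand. So its kernel is the largest subsystem $U$ with $\ba\notin\operatorname{Exp}(U)$.

Identify $M(s)$ with $E(s^\circ)_K$. By Corollary \ref{corsimple} and Lemma \ref{lemexp}, $U=E''_K$, where $E''$ is the largest submodule of $E(s^\circ)$ without the weight $u(\ba)$. By Lemma \ref{lemsep}, the weights of $E(s^\circ)/E''$ are the $v$ with $\Sep(v)\subset\Sep(u(\ba))$. By Proposition \ref{proprank}, the rank of $\varphi(x;s)$ is therefore the number of orderings $\bb$ such that
\begin{equation}\label{sepcond}
\Sep(u(\bb))\subset\Sep(u(\ba)).
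\end{equation}

Fix $i<j$, and let $p_i,p_j$ denote the heights of the particles with the colors of $s_i,s_j$. The special walls of this pair are $p_i-p_j=nm$ with $q^ms_i/s_j=t^{\pm1}$. The weight $u(\ba)$ lies on the side $p_i-p_j>nm$ of each of them. If $\bb$ keeps the order of the pair, then $u(\bb)$ lies on the same sides, and (\ref{sepcond}) imposes nothing. If $\bb$ reverses it, then $u(\bb)$ lies on the opposite sides. So (\ref{sepcond}) forbids reversing the pair exactly when $s^\circ$ satisfies $p_i-p_j>nm$ for one of these walls.

At $s^\circ$ we have $|p_i-p_j|<n$. The inequality therefore holds if $m<0$ and fails if $m>0$. For $m=0$, it holds when $s_i$ precedes $s_j$ in $s^\circ$, which for a special wall means that $s_i=ts_j$. Thus the reversal is forbidden exactly when $s_i/s_j\in tq^{\Z_{\geq0}}$ or $s_i/s_j\in t^{-1}q^{\Z_{\geq1}}$. This is condition (\ref{poset}).
\end{proof}

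\begin{proof}[Proof of Corollary \ref{corstrings}]
The relation $\prec$ consists of $l$ disjoint chains, which gives the rank. Every resonant pair is related by $\prec$. So the orderings that satisfy (\ref{sepcond}) form one equivalence class, and the system has one composition factor.
\end{proof}

\subsection{Examples}

\begin{Example}
Let $n=3$ and $s=(t^2,t,1)$. If $e>3$, there are two resonant pairs, and the composition factors of $M(s)$ have ranks $1,2,2,1$. If $t=q^{1/3}$, all three pairs are resonant, and there are six factors of rank one.
\end{Example}

\begin{Example}
Let $q$ and $t$ be multiplicatively independent, and let $s=(t,\,t^3/q,\,1,\,t^2/q)$. The relations are $1\prec3$, $1\prec4$ and $2\prec4$. So $\varphi(x;s)$ has rank $5$, whereas a generic Macdonald series in four variables has rank $24$.
\end{Example}

\section{Other root systems}

\subsection{Setup}

Let $\Sigma$ be a reduced irreducible root system, with Weyl group $W$, weight lattice $P$ and coweight lattice $P^\vee$. We use the untwisted setting of \cite[(1.4.1)]{MacAHA}. Fix a logarithm of $q$ and $W$-invariant parameters $t_\alpha^{1/2}\in\C^\times$. Now $K$ is the fraction field of $\C[P]$, and $\D=K\rtimes P^\vee$, where $\mu\in P^\vee$ multiplies $x^\lambda$ by $q^{\langle\lambda,\mu\rangle}$.

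For $f\in\C[P^\vee]^W$, the Macdonald operator $D_f\in\D$ agrees with $f(Y)$ on $W$-invariant functions. For $s\in\operatorname{Hom}(P^\vee,\C^\times)$, put
$$
M(s)=\D\Big/\sum_f\D\,\big(D_f-f(s)\big).
$$
The group $\Wt=W\ltimes P$ acts on such characters, with $\lambda\in P$ multiplying $s(\mu)$ by $q^{\langle\lambda,\mu\rangle}$. It contains the affine reflections
$$
(r_{\alpha,m}s)(\mu)=s(\mu)\,\big(q^ms(\alpha^\vee)\big)^{-\langle\alpha,\mu\rangle},\qquad\alpha\in\Sigma,\ m\in\Z.
$$
Since $\langle\alpha,P^\vee\rangle=\Z$, the reflection $r_{\alpha,m}$ fixes $s$ exactly when $q^ms(\alpha^\vee)=1$. Let $W_s$ be the finite group generated by the $r_{\alpha,m}$ that fix $s$.

\subsection{The criterion}

\begin{Theorem}\label{thmroot}
The system $M(s)$ is irreducible if and only if the following conditions hold.
\begin{enumerate}
\item $t_\alpha\notin q^\Z$ for all $\alpha\in\Sigma$.
\item $s(\alpha^\vee)\notin t_\alpha q^\Z$ for all $\alpha\in\Sigma$.
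\item The stabilizer of $s$ in $\Wt$ equals $W_s$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The analogues of (H1)--(H4) are in \cite[Chapters 3--5]{MacAHA}. The elements of length zero and the affine simple reflection take over the role of $\omega$ and $\rho$. The second half of (H3) holds separately for each $W$-orbit $O\subset\Sigma$ \cite[5.8]{MacAHA}. It uses the sign character on the simple roots in $O$ and the trivial character on the others, and it multiplies $t_\alpha$ by $q$ for $\alpha\in O$. The modules $N^\pm(s)$ have dimension $|W|$, because $\C[P^\vee]$ is free over its invariants \cite{Ste}.

The proofs in section \ref{secreview} now show that $M(s)$ has the same composition factors as $E(u)_K$ for all $u\in\Wt s$. They also show that these factors do not change when $t_\alpha$ is multiplied by $q$ on an orbit.

Under condition 1, section \ref{secforget} applies with $A$ obtained from $\C[P]$ by inverting all $1-t_\alpha q^mx^\alpha$, and with $1-x^{\alpha_i}$ in place of $x_i-x_{i+1}$. Section \ref{secmorph} applies as well. For a simple affine root $b$ on the $Y$-side, the fraction in (\ref{psi}) becomes $(1-t_\alpha Y^{b})/(1-Y^{b})$ up to a unit and the sign of $b$, where $\alpha^\vee$ is the linear part of $b$.

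\emph{Condition 1 is necessary.} We may assume that $t_\alpha=1$ on an orbit $O$. Grade $\D\rtimes W$ by $\Z/2$, declaring the reflections in $O$ to be odd, and declaring $\D$ and the other reflections to be even. Each generator $T_j$ is then homogeneous, of the same degree as the corresponding reflection. So every $Y^\mu$ has the degree of a translation, which is even. Hence $E(s)_K=(\D\rtimes W)\otimes_{\C[P^\vee]}\C_s$ is the direct sum of two nonzero subsystems.

\emph{Condition 2 is necessary.} If it fails, some $u\in\Wt s$ has $u(\alpha_i^\vee)=t_{\alpha_i}$ for a simple root $\alpha_i$. As in section \ref{secproof}, $I(u)$ then has a quotient of dimension $|W|/2$.

Assume conditions 1 and 2 from now on. Each elementary morphism is then invertible, or fixes the weight and is a divided difference up to a unit.

\emph{Condition 3 is necessary.} Suppose that it fails. Let $\gamma$ have minimal length in a nontrivial coset $\gamma W_s$ of the stabilizer. No reflection in a reduced word for $\gamma$ fixes the weight to which it is applied, since deleting it would give a shorter element of the coset. So $\psi_\gamma$ is $\gamma$ times a unit. Its image in $E(s)$ is an eigenvector of weight $s$, and by Lemma \ref{lembasis} it is not proportional to the generator.

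Hence $E(s)$ has a nonscalar endomorphism. After subtracting one of its eigenvalues on $E(s)_s$, we obtain an endomorphism with nonzero kernel and nonzero image. Both have positive rank, because $E(s)$ is free over $\C[P]$. So $E(s)_K$ is reducible.

\emph{The conditions are sufficient.} Any two weights are joined by an invertible morphism. The walls of the reflections in $W_s$ divide the alcoves into chambers. Consider the chamber that contains the base alcove. Each of its walls can be reached by a gallery inside the chamber, and all steps of such a gallery are invertible. Conjugating the elementary morphism at the wall by this gallery shows that $\A(s,s)$ contains the divided difference of each simple reflection of $W_s$.

A nonzero submodule of $E(s)$ therefore has a weight space at $s$ of dimension at least $|W_s|$. By condition 3 and Lemma \ref{lembasis}, this is all of $E(s)_s$. So $E(s)$ is simple, and $M(s)$ is irreducible by Corollary \ref{corsimple}.
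\end{proof}

\end{document}
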